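\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Sp}{\mathsf{Sp}}
\DeclareMathOperator{\Zg}{\mathsf{Zg}}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\kr}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ab}{Ab}
\newcommand{\cc}{\mathcal}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\ac}{{}_{\cc A}\cc C}
\newcommand{\hc}{{}_{\cc A}\widehat{\cc C}}
\newcommand{\az}{{}_{\cc A}\!\Zg}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
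\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{exs}[lem]{Examples}
\newtheorem{defs}[lem]{Definition}

\begin{document}

\title{The Ziegler spectrum without dualizable generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garkusha's theorems on the Ziegler spectrum of an enriched ringoid are extended to every locally finitely presented Grothendieck base. The recollement, the duality and the closed embedding of the injective spectrum are obtained from a free Abelian enriched category, and enriched coherence is shown to be necessary and sufficient for the closed embedding. For all quasi-compact quasi-separated schemes, and for quasi-compact stacks with quasi-affine diagonal, these theorems hold for the original category of enriched functors. Among noetherian stacks with affine stabilisers this is the exact range in which they do so for all ringoids. The Ziegler spectrum of a scheme is also compared with the space of geometrically pure-injective sheaves: the canonical map is a homeomorphism if and only if the scheme is semiseparated.
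\end{abstract}
\maketitle

\section{Introduction}

Ziegler~\cite{Z} made the indecomposable pure-injective modules over a ring $R$ into a topological space. Herzog~\cite{H} and Krause~\cite{Kr} identified this space with the spectrum of indecomposable injectives of the locally coherent category $(\modd R,\Ab)$. The coherent objects of that category form a free Abelian category in the sense of Freyd~\cite{F} and Adelman~\cite{Ad}, and this explains the Auslander--Gruson--Jensen Duality (see~\cite{Eb,P}).

Garkusha~\cite{G} carried the theory over to enriched ringoids, that is, small categories $\cc A$ enriched in a closed symmetric monoidal Grothendieck category $\cc V$. He proves that $\ac=[\modd\cc A,\cc V]$ is locally coherent, is related to $\cc A\Mod$ by a recollement, and has a duality on its coherent objects. For coherent $\cc A$ he embeds the injective spectrum as a closed subspace of the resulting Ziegler spectrum~\cite[Theorems~5.2, 5.4, 7.7, 8.1, 8.3, 9.3]{G}. The case $\cc V=\Qcoh(X)$ gives his main theorem on schemes~\cite[Theorem~10.7]{G}. All of this assumes that $\cc V$ has dualizable generators. For a scheme this is the strong resolution property, which forces the scheme to be semiseparated~\cite{SS}.

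Our aim is to remove this hypothesis. We only assume that $\cc V$ is locally finitely presented and that its finitely presented objects form a monoidal subcategory. In Sections~\ref{sfree} and~\ref{sgen} we construct a locally coherent category $\hc$ of which $\ac$ is a quotient. It always has the recollement and the duality (Theorems~\ref{recoll} and~\ref{dual}). In Section~\ref{szg} we define its Ziegler spectrum. The injective spectrum is a closed subspace of it if and only if finitely presented modules are closed under kernels and finite cotensors (Theorem~\ref{closed}). In particular, there is a closed embedding for every noetherian algebraic stack.

In Section~\ref{scomp} we prove that $\hc\simeq\ac$ in two cases, and that our topologies and our notion of coherence then agree with those of~\cite{G} (Theorem~\ref{compare}). The first case is that of dualizable generators. The second is $\cc V=\Qcoh(X)$ for a quasi-compact stack $X$ with quasi-affine diagonal. Thus~\cite[Theorem~10.7]{G} extends, with the same category of generalised sheaves, to all quasi-compact quasi-separated schemes and algebraic spaces, and its coherence hypothesis is necessary (Theorem~\ref{main}). The proof rests on an embedding theorem for Abelian categories enriched in $\Qcoh(X)$. The closest earlier results we know are Imamura's Gabriel--Popescu theorem~\cite{Im}, which uses dualizable generators, and Stefanich's description~\cite{St} of Grothendieck categories acted on by $\Qcoh(X)$ when the diagonal is affine. Neither is used below.

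Section~\ref{sstack} shows that $\ac$ has to be replaced in general. For a noetherian stack with affine stabilisers, local coherence and duality hold for all the categories $\ac$ exactly when the diagonal is quasi-affine (Theorem~\ref{sharp}). Local coherence already fails for $\cc A=\{\cc O_X\}$ on a Deligne--Mumford stack of finite type over a field (Example~\ref{counter}).

The last section answers the question raised in~\cite[Remark~10.8]{G}. The Ziegler spectrum of a scheme maps onto the space of indecomposable geometrically pure-injective sheaves of Prest and Sl\'avik~\cite{PS}, and this map is a homeomorphism if and only if the scheme is semiseparated (Theorem~\ref{ps}). This is why the points of our spectrum are injective generalised modules, as in~\cite{H,Kr}: outside the setting of~\cite{G} they need not be determined by their underlying modules.

\section{Enriched categories and Grothendieck categories}

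We use~\cite{Ke} for enriched categories and weighted limits, and~\cite{P} for purity. A {\it base\/} is a closed symmetric monoidal locally finitely presented Grothendieck category $(\cc V,\otimes,e)$ such that $\fp\cc V$ contains $e$ and is closed under $\otimes$. {\it We fix a base $\cc V$. The symbols $g,g',g_i$ always denote objects of $\fp\cc V$}, and $g^\vee=[g,e]$. In a $\cc V$-category, $[b,b']$ is the Hom-object, $g\oslash b$ is the tensor and $[g,b]$ is the cotensor. We call these tensors and cotensors {\it finite}.

\begin{exs}
(1) A closed symmetric monoidal Grothendieck category with dualizable generators and finitely presented unit is a base. Indeed, its finitely presented objects are the cokernels of maps between dualizable objects.

(2) Throughout, a {\it stack\/} is a quasi-compact quasi-separated algebraic stack; its diagonal need not be separated. Every quasi-coherent sheaf on a stack $X$ is a direct limit of finitely presented ones, so $\Qcoh(X)$ is a base. This is classical for schemes, algebraic spaces and noetherian stacks, and is~\cite[Corollary~B]{R2} in general.
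\end{exs}

\begin{defs}
A $\cc V$-category is {\it $\cc V$-Abelian\/} if its underlying category is Abelian and it has finite tensors and cotensors. A $\cc V$-functor between such categories is {\it left $\cc V$-exact\/} if it preserves kernels and finite cotensors, {\it right $\cc V$-exact\/} if it preserves cokernels and finite tensors, and {\it $\cc V$-exact\/} if it is both. It is {\it exact\/} if its underlying functor is exact.
\end{defs}

The notion of a $\cc V$-Abelian category is self-dual. In such a category finite ordinary limits and colimits are enriched ones, because $\fp\cc V$ generates $\cc V$. Tensors are right exact and cotensors are left exact in each variable.

A Grothendieck category with a $\cc V$-action preserving colimits in each variable is $\cc V$-Abelian, with $\Hom(V,[b,b'])=\Hom(V\oslash b,b')$. A functor commuting with such actions is a $\cc V$-functor, and so is its right adjoint. We shall meet three examples.

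First, for an enriched ringoid $\cc A$ we have $\cc A\Mod=[\cc A,\cc V]$ and $\Mod\cc A=[\cc A^{\op},\cc V]$. They have finitely presented generators $g\oslash[a,-]$ and $g\oslash[-,a]$ respectively~\cite{AG}. Their finitely presented objects form $\cc A\modd$ and $\modd\cc A$. As in~\cite{G}, we put $\ac=[\modd\cc A,\cc V]$ and $\cc C_{\cc A}=[\cc A\modd,\cc V]$.

Second, let $\cc B$ be a small $\cc V$-Abelian category. Its ind-completion $\Ind\cc B$ is a locally coherent Grothendieck category with coherent objects $\cc B$. The action of $\fp\cc V$ extends by direct limits to an action of $\cc V$. The inclusion $\cc B\to\Ind\cc B$ is $\cc V$-exact, and finite cotensors in $\Ind\cc B$ commute with direct limits.

Third, let $\cc V=\Qcoh(X)$ and let $q:T\to X$ be a morphism of stacks. Then $\Qcoh(T)$ is $\cc V$-Abelian, with $g\oslash L=q^*g\otimes L$ and $[g,L]=\cc Hom(q^*g,L)$.

Write $\Sp\cc E$ for the set of isomorphism classes of indecomposable injectives of a Grothendieck category $\cc E$.

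\begin{thm}[Herzog~\cite{H}, Krause~\cite{Kr}]\label{hk}
Let $\cc E$ be locally coherent. Closure under direct limits, $\cc S\mapsto\vec{\cc S}$, is a bijection from the Serre subcategories of $\coh\cc E$ to the localizing subcategories of finite type. The quotient $\cc E/\vec{\cc S}$ is locally coherent, with coherent objects $(\coh\cc E)/\cc S$. The map
$$\cc S\mapsto\cc O(\cc S)=\{E\in\Sp\cc E\mid\Hom(\cc S,E)\ne0\}$$
is an order isomorphism onto the open sets of a topology on $\Sp\cc E$.
\end{thm}

For any localizing subcategory $\cc T\subseteq\cc E$, the right adjoint of the quotient functor identifies $\Sp(\cc E/\cc T)$ with the set of $\cc T$-torsionfree points of $\Sp\cc E$. If $\cc E/\cc T$ is locally finitely generated, it is cogenerated by the injective envelopes of its simple objects, and so
\begin{equation}\label{cogen}
\cc T=\{Z\in\cc E\mid\Hom(Z,E)=0\text{ for all $\cc T$-torsionfree }E\in\Sp\cc E\}.
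\end{equation}

\section{Free Abelian enriched categories}\label{sfree}

The next theorem is an enriched version of Freyd's construction. Its second statement is stronger than the usual universal property, and it will take the place of dualizable generators. Its proof adapts the gluing argument for initial models from categorical logic (see~\cite{LS}). We write $\Nat$ for sets of $\cc V$-natural transformations.

\begin{thm}\label{free}
For every small $\cc V$-category $\cc K$ there are a small $\cc V$-Abelian category $\cc F(\cc K)$ and a $\cc V$-functor $u:\cc K\to\cc F(\cc K)$ with the following properties, where $\cc B$ is any $\cc V$-Abelian category:
\begin{enumerate}
\item every $\cc V$-functor $\cc K\to\cc B$ extends along $u$ to a $\cc V$-exact functor;
\item if $\Phi:\cc F(\cc K)\to\cc B$ is right $\cc V$-exact and $\Psi:\cc F(\cc K)\to\cc B$ is left $\cc V$-exact, then restriction $\Nat(\Phi,\Psi)\to\Nat(\Phi u,\Psi u)$ is bijective;
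\item $\cc F(\cc K)$ is the closure of $u(\cc K)$ under finite direct sums, kernels, cokernels, finite tensors and finite cotensors.
\end{enumerate}
\end{thm}

\begin{proof}
Consider small $\cc V$-Abelian categories equipped with a $\cc V$-functor from $\cc K$ and with chosen zero object, binary direct sums, kernels, cokernels, finite tensors and finite cotensors. As morphisms take the $\cc V$-functors under $\cc K$ which preserve the choices strictly.

These are the models of a many-sorted finite limit theory. Indeed, $\cc V$ is equivalent to the category of left exact set-valued functors on $(\fp\cc V)^{\op}$. Take a sort $O$ of objects and, for each $g$ in a skeleton of $\fp\cc V$, a sort $H_g\to O\times O$ with fibres $\Hom(g,[b,b'])$, functorial and fibrewise left exact in $g$. Composition is given by natural maps $H_g\times_OH_{g'}\to H_{g\otimes g'}$, identities by $O\to H_e$, and the functor from $\cc K$ by constants, all subject to equations. The choices are operations defined on finite limits of sorts. Their universal properties say that certain maps between finite limits of sorts are bijective. For tensors, for instance, these are the maps
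$$\Hom(g',[g\oslash b,b'])\to\Hom(g'\otimes g,[b,b']).$$
One more operation inverts the map from the coimage to the image of a morphism. The models of such a theory form a locally presentable category~\cite[Corollary~1.52]{AR}. Let $\cc F=\cc F(\cc K)$ be the initial model.

For (1), make the choices in a small full subcategory of $\cc B$ which contains the image of $\cc K$ and is closed under the operations. Statement (3) holds because an initial model has no proper submodel.

For (2), let $\cc I$ be the $\cc V$-category of pairs $(F,\varphi:\Phi F\to\Psi F)$ with $F\in\cc F$. The Hom-object from $(F,\varphi)$ to $(F',\varphi')$ is the equaliser of the two maps $[F,F']\rightrightarrows[\Phi F,\Psi F']$ given by $\varphi$ and $\varphi'$. Sections of the projection $\cc I\to\cc F$ are the same as $\cc V$-natural transformations $\Phi\to\Psi$.

Take a diagram in $\cc I$ for one of the chosen kinds of limit, and let $F$ be the chosen limit of its projection. Since $\Psi$ preserves this limit, exactly one $\varphi:\Phi F\to\Psi F$ makes the limit cone lie in $\cc I$. The lifted cone is a limit, because limits commute with equalisers. Dually, chosen colimits lift uniquely, since $\Phi$ preserves them. The projection reflects isomorphisms, so $\cc I$ is $\cc V$-Abelian. By uniqueness of the lifts, every section preserves the choices strictly.

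A transformation $\Phi u\to\Psi u$ is a lift of $u$ to $\cc I$, and it makes $\cc I$ a model over $\cc F$. By initiality there is exactly one morphism of models $\cc F\to\cc I$, and it is a section. This proves (2).
\end{proof}

We denote the $\cc V$-exact extension of $N:\cc K\to\cc B$ by $F\mapsto F(N)$. By (2) it is unique up to isomorphism and functorial in $N$, and
\begin{equation}\label{commute}
\Theta(F(N))\cong F(\Theta N)\quad\text{for every $\cc V$-exact functor }\Theta.
\end{equation}
Suppose that $\cc B$ is one of the three kinds of Grothendieck categories above. Then $F(N)$ commutes with direct limits in $N$, by (3). We define $Z(N)$ for $Z\in\Ind\cc F(\cc K)$ by direct limits. It is $\cc V$-exact in $Z$, and~\eqref{commute} holds for $Z$ whenever $\Theta$ also preserves direct limits.

\section{The universal category of generalised modules}\label{sgen}

\begin{defs}
Let $\cc A$ be an enriched ringoid and put $\cc F=\cc F(\cc A^{\op})$. The {\it universal categories of left and right generalised $\cc A$-modules\/} are the locally coherent categories $\hc=\Ind\cc F$ and $\widehat{\cc C}_{\cc A}=\Ind\cc F(\cc A)$.
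\end{defs}

A right module is a $\cc V$-functor $\cc A^{\op}\to\cc V$, so $Z(M)\in\cc V$ is defined for $Z\in\hc$ and $M\in\Mod\cc A$. For $M\in\modd\cc A$ let $P_M=\{M,u\}\in\cc F$ be the limit of $u$ weighted by $M$. For $M=g\oslash[-,a]$ it is $[g,u(a)]$, and a presentation of $M$ exhibits $P_M$ as the kernel of a map between finite sums of such objects. So this limit exists and is preserved by left $\cc V$-exact functors. In particular, $P_M(M')=[M,M']$.

\begin{lem}\label{yoneda}
For $M\in\modd\cc A$ and $Z\in\hc$, evaluation at $\id_M$ is an isomorphism $[P_M,Z]\cong Z(M)$.
\end{lem}

\begin{proof}
Put $\ev_M(F)=F(M)$, and let $\Psi:\cc F\to\cc V$ be left $\cc V$-exact. Theorem~\ref{free}(2) and the Yoneda lemma give bijections
$$\Nat(\ev_M,\Psi)\cong\Hom(M,\Psi u)\cong\Hom(e,\Psi P_M)\cong\Nat([P_M,-],\Psi),$$
natural in $\Psi$. The functors $\ev_M$ and $[P_M,-]$ are themselves left $\cc V$-exact. Hence the transformation corresponding to the identity of $\ev_M$ is invertible, and it is evaluation at $\id_M$. This proves the lemma for $Z\in\cc F$. Both sides preserve direct limits in $Z$, because each $g\oslash P_M$ is finitely presented.
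\end{proof}

Define $\ev:\hc\to\ac$ by $(\ev Z)(M)=[P_M,Z]\cong Z(M)$. Let $r:\hc\to\cc A\Mod$ be its composite with restriction to the modules $[-,a]$. Then $\ev P_M=[M,-]$ and $ru(a)=[a,-]$.

\begin{thm}\label{recoll}
The functors $\ev$ and $r$ are $\cc V$-exact and have fully faithful left and right adjoints. In particular, with $\cc S_{\cc A}=\kr r$, there is a recollement
$$\begin{tikzcd}[column sep=huge]
\cc S_{\cc A}\arrow[r,"i"]&\hc\arrow[l,bend right=35,"i_L"']\arrow[l,bend left=35,"i_R"]\arrow[r,"r"]&\cc A\Mod\arrow[l,bend right=35,"r_L"']\arrow[l,bend left=35,"r_R"]
\end{tikzcd}$$
and $\hc/\cc S_{\cc A}\simeq\cc A\Mod$. Moreover, $\ev(r_LN)\cong-\otimes_{\cc A}N$. The functor $\ev$ is an equivalence if and only if it kills no non-zero object.
\end{thm}

\begin{proof}
By Lemma~\ref{yoneda} both functors are $\cc V$-exact and preserve direct limits. Hence they preserve all weighted colimits and have right adjoints. The left adjoint of $\ev$ sends $C$ to the colimit of $M\mapsto P_M$ weighted by $C$. The unit is invertible on representable functors, hence everywhere. Likewise $r_LN$ is the colimit of $u$ weighted by $N$, the unit is invertible, and $(r_LN)(M)=M\otimes_{\cc A}N$. In an adjoint triple, one outer functor is fully faithful if and only if the other is. Therefore $\ev$ and $r$ are the quotient functors by their kernels. Finally, put $i_L=\coker(r_Lr\to\id)$ and $i_R=\kr(\id\to r_Rr)$.
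\end{proof}

Note that $r_L$ takes $\cc A\modd$ into $\cc F$.

\begin{thm}\label{dual}
There is a $\cc V$-equivalence $D:(\coh\hc)^{\op}\to\coh\widehat{\cc C}_{\cc A}$ such that $(DF)(N)\cong[F,r_LN]$ for $N\in\cc A\modd$.
\end{thm}

\begin{proof}
The category $\cc F(\cc A^{\op})^{\op}$ has the universal property of $\cc F(\cc A)$, which gives $D$. As $D$ turns weighted colimits into weighted limits, $D(r_LN)\cong P_N$. Lemma~\ref{yoneda} for $\cc A^{\op}$ gives $(DF)(N)\cong[P_N,DF]\cong[F,r_LN]$.
\end{proof}

\section{The Ziegler spectrum and the injective spectrum}\label{szg}

Call a Serre subcategory of a $\cc V$-Abelian category {\it stable\/} if it is closed under finite tensors and finite cotensors. Let $\langle b\rangle$ be the smallest stable Serre subcategory containing $b$.

\begin{prop}\label{top}
Let $\cc B$ be a small $\cc V$-Abelian category. The sets $\cc O(\cc S)$ with $\cc S\subseteq\cc B$ stable are the open sets of a topology on $\Sp(\Ind\cc B)$. Its quasi-compact open sets are the sets $\cc O(\langle b\rangle)$, and they form a basis.
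\end{prop}

\begin{proof}
Intersections of stable Serre subcategories are stable. The join $\cc S$ of stable Serre subcategories $\cc S_i$ consists of the objects having a finite filtration with factors in $\bigcup\cc S_i$. As $g\oslash-$ is right exact and $[g,-]$ is left exact, induction on the length of the filtration shows that $\cc S$ is stable. Theorem~\ref{hk} now gives the topology. The remaining claims hold because directed joins are unions, and each stable $\cc S$ is the directed union of the $\langle b\rangle$ with $b\in\cc S$.
\end{proof}

\begin{defs}
The {\it Ziegler spectra\/} $\az$ and $\Zg_{\cc A}$ are the sets $\Sp\hc$ and $\Sp\widehat{\cc C}_{\cc A}$ with the topology of Proposition~\ref{top}.
\end{defs}

\begin{cor}\label{zg}
The map $\cc O(\cc S)\mapsto\cc O(D\cc S)$ is an isomorphism between the lattices of open sets of $\az$ and $\Zg_{\cc A}$. If $\cc A$ has finitely many objects, both spaces are quasi-compact.
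\end{cor}

\begin{proof}
The duality exchanges tensors and cotensors, so it preserves stability. If $\cc A$ has finitely many objects, then $\cc F=\langle\bigoplus_au(a)\rangle$ by Theorem~\ref{free}(3).
\end{proof}

We say that $\cc A$ is {\it left coherent\/} if $\cc A\modd$ is closed under kernels in $\cc A\Mod$, and {\it left $\cc V$-coherent\/} if it is also closed under finite cotensors. In the latter case $\cc A\modd$ is $\cc V$-Abelian, so Proposition~\ref{top} topologises the {\it injective spectrum\/} $\Sp\cc A=\Sp(\cc A\Mod)$. For any $\cc A$, the functor $r_R$ gives an injection $\Sp\cc A\to\az$ whose image is the set of $\cc S_{\cc A}$-torsionfree points.

For rings, the criterion below goes back to Eklof and Sabbagh~\cite{ES}.

\begin{thm}\label{closed}
For an enriched ringoid $\cc A$ over any base the following conditions are equivalent:
\begin{enumerate}
\item $\cc A$ is left $\cc V$-coherent;
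\item $\cc S_{\cc A}$ is of finite type;
\item the image of $\Sp\cc A\to\az$ is closed.
\end{enumerate}
When they hold, $\Sp\cc A\to\az$ is a closed embedding.
\end{thm}

\begin{proof}
Put $\cc P=\cc S_{\cc A}\cap\cc F$. This Serre subcategory is stable, because $r$ is $\cc V$-exact.

$(1)\Rightarrow(2)$. By Theorem~\ref{free}(3), $r$ takes $\cc F$ into $\cc A\modd$. So for $F\in\cc F$ the object $i_LF=\coker(r_LrF\to F)$ lies in $\cc P$. Every map from $F$ to an object of $\cc S_{\cc A}$ factors through $i_LF$. Hence $\cc P$ generates $\cc S_{\cc A}$, and $\cc S_{\cc A}=\vec{\cc P}$.

$(2)\Rightarrow(1)$. By Theorem~\ref{hk}, $\cc A\Mod$ is locally coherent and $r$ induces an equivalence $\cc F/\cc P\simeq\cc A\modd$. Since $[g,rF]\cong r[g,F]$, this category is closed under finite cotensors.

$(2)\Rightarrow(3)$. The image is the complement of $\cc O(\cc P)$.

$(3)\Rightarrow(2)$. Let the image be the complement of $\cc O(\cc S)$. Then $\cc S_{\cc A}$ and $\vec{\cc S}$ have the same torsionfree points. Both quotient categories are locally finitely generated, so $\cc S_{\cc A}=\vec{\cc S}$ by~\eqref{cogen}.

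Assume the three conditions. Then $\cc T\mapsto\cc F\cap r^{-1}\cc T$ is a bijection from the stable Serre subcategories of $\cc A\modd$ to those of $\cc F$ containing $\cc P$. By adjunction, the preimage of $\cc O(\cc F\cap r^{-1}\cc T)$ in $\Sp\cc A$ is $\cc O(\cc T)$. An arbitrary open set $\cc O(\cc S)$ has the same preimage as $\cc O(\cc S\vee\cc P)$. So $\Sp\cc A$ has the subspace topology.
\end{proof}

\begin{ex}
Left coherence alone does not suffice. Let $\Lambda=k[x_1,x_2,\ldots]$, with $k$ a field and $\deg x_i=1$. Let $\cc V$ be the base of non-negatively graded $\Lambda$-modules and let $\cc A=\{e\}$. Then $\cc A$ is left coherent, but $[\Lambda(-1),\Lambda]=\Lambda_{\geq1}(1)$ is not finitely generated.
\end{ex}

\section{Comparison with categories of enriched functors}\label{scomp}

Until Theorem~\ref{compare}, $X$ is a stack and $\cc V=\Qcoh(X)$.

\begin{lem}\label{push}
Let $q:T\to X$ be quasi-affine and let $Z\in\hc$ satisfy $\ev Z=0$. Then $Z(N)=0$ for every $\cc V$-functor $N:\cc A^{\op}\to\Qcoh(T)$.
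\end{lem}

\begin{proof}
Passing to direct limits, we get $Z(M)=0$ for all $M\in\Mod\cc A$. Write $q=\pi j$ with $j$ a quasi-compact open immersion and $\pi$ affine. The functors $\pi_*$ and $j^*$ are $\cc V$-exact and preserve direct limits. By~\eqref{commute}, $\pi_*Z(j_*N)=Z(q_*N)=0$. Hence $Z(j_*N)=0$ and $Z(N)=j^*Z(j_*N)=0$.
\end{proof}

Fix a smooth surjection $p:U=\spec S\to X$. Put $R=p_*\cc O_U$ and factor $p$ as
\begin{equation}\label{factor}
U\xrightarrow{\ j\ }Y=\spec_XR\xrightarrow{\ \pi\ }X.
\end{equation}
We identify $\Qcoh(Y)$ with the category of $R$-modules in $\cc V$. Note that $\Gamma(X,R)=S$, and that $p^*:\cc V\to\Mod S$ is $\cc V$-exact because $p$ is flat. If the diagonal of $X$ is quasi-affine, then so is $p$, and $j$ is a quasi-compact open immersion.

\begin{lem}\label{watts}
Suppose $X$ has quasi-affine diagonal. Then every exact $\cc V$-functor $\Phi$ from a $\cc V$-Abelian category to $\Mod S$ is $\cc V$-exact.
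\end{lem}

\begin{proof}
Fix an object $b$ and put $\Psi(g)=\Phi(g\oslash b)$. This $\cc V$-functor preserves cokernels. We show that $p^*g\otimes_S\Psi(e)\to\Psi(g)$ is invertible.

The Hom-objects of $\Mod S$ are $p_*\Hom_S(-,-)$. So $\Psi$ amounts to $S$-linear maps
$$\Hom_S(p^*g,p^*g')=p^*[g,g']\to\Hom_S(\Psi g,\Psi g')$$
respecting composition and identities. Thus it is an $S$-linear functor on the full subcategory of the modules $p^*g$. Let $G:\Mod S\to\Mod S$ be its $S$-linear left Kan extension. Then $G(p^*g)=\Psi(g)$, and $G$ preserves direct limits since each $p^*g$ is finitely presented. Every morphism of $\cc V$ is a direct limit of morphisms of $\fp\cc V$, so $Gp^*$ preserves all cokernels. By Lazard's theorem, the natural map
$$\tau_L:L\otimes_SG(S)\to G(L)$$
is invertible for flat $L$. We need this for $L=p^*g$.

Put $B=p^*R$. Then $\spec B=U\times_XY$ contains $U\times_XU$ as an open subscheme. The counit $B\to S$ defines the diagonal section, whose image is closed and lies in $U\times_XU$. So there is $f\in B$ which maps to $1$ and satisfies $\spec B_f\subseteq U\times_XU$. Let $s,t:\spec B_f\to U$ be the first and second projections. Then $s$ is flat and has a section, and $ps\cong pt$.

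For an $R$-module $V$ we have, naturally in $V$,
$$s_*t^*j^*V=(p^*V)_f=\varinjlim(p^*V\xrightarrow{f}p^*V\xrightarrow{f}\cdots).$$
Hence $Gs_*t^*j^*$ preserves cokernels. Taking $V=R\otimes_SL$, for which $j^*V=L$, we see that $Gs_*t^*$ preserves cokernels. The right exact functor $s_*t^*$ takes free modules to flat ones, so $\tau$ is invertible at every module $s_*t^*L$. Finally, $p^*g$ is a direct summand of $s_*s^*p^*g\cong s_*t^*p^*g$. Thus $\Phi$ preserves finite tensors.

Now let $C=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z):(\Mod S)^{\op}\to\Mod S$. Both $C$ and $C\Phi^{\op}$ are exact $\cc V$-functors, so they preserve finite tensors by the above. As $C$ reflects isomorphisms, $\Phi^{\op}$ preserves finite tensors. This means that $\Phi$ preserves finite cotensors.
\end{proof}

The next proposition is the embedding theorem mentioned in the introduction.

\begin{prop}\label{embed}
Suppose $X$ has quasi-affine diagonal. Let $\cc B$ be a small $\cc V$-Abelian category and $b\in\cc B$. There are an exact $\cc V$-functor $H:\cc B^{\op}\to\Mod S$ and an element $x\in H(b)$ whose image in $H(c)$ is non-zero for every non-zero subobject $c\subseteq b$.
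\end{prop}

\begin{proof}
Let $\cc E$ be the category of $R$-modules in $\Ind\cc B$. It is a Grothendieck category with finitely presented generators $R\oslash c$, $c\in\cc B$.

Call a quasi-coherent ideal $I\subseteq R$ {\it large\/} if $j^*I=\cc O_U$. Equivalently, the counit $p^*R\to S$ is surjective on $p^*I$. A product of two large ideals is large, and every large ideal contains a finitely generated large ideal. Let $\cc T\subseteq\cc E$ consist of the objects each of whose finitely generated subobjects is killed by a large ideal. It is closed under subobjects, quotients and direct sums. It is also closed under extensions, since $Id$ is finitely generated whenever $I$ and $d\in\cc E$ are. So $\cc T$ is localizing. We prove three claims about objects $c\in\cc B$.

(a) {\it If a map of $R$-modules $V\to V'$ is invertible over $U$, then the kernel and cokernel of $V\oslash c\to V'\oslash c$ lie in $\cc T$.}

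A finitely generated $R$-module vanishing on $U$ has large annihilator. Hence $W\oslash c\in\cc T$ whenever $j^*W=0$. This settles the cokernel, and also the kernel when $V\to V'$ is surjective. It remains to treat the kernel for an inclusion $V\subseteq V'$. By direct limits we may assume that $IV'\subseteq V$ for a large ideal $I$. The action $I\oslash(V\oslash c)\to V\oslash c$ then factors through $I\oslash(V'\oslash c)$, so $I$ kills the kernel.

(b) {\it If $c\to c'$ is a monomorphism, then the kernel of $R\oslash c\to R\oslash c'$ lies in $\cc T$.}

This kernel is the direct limit, over all $\alpha:g\to R$, of the objects $K_g=\kr(g\oslash c\to g\oslash c')$. Fix $\alpha$. The map $g^\vee\oslash K_g\to c$ induced by evaluation is zero, because its composite with $c\to c'$ is zero. The $R$-linear map $R\otimes g^\vee\to[g,R]$ restricts over $U$ to the isomorphism $p^*(g^\vee)\cong\Hom_S(p^*g,S)$. Let $J\to R$ be its pullback along the $R$-linear map $R\to[g,R]$ given by $\alpha$. The image $I$ of $J$ is then large. By construction, the composite
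$$J\otimes g\to R\otimes g\xrightarrow{1\otimes\alpha}R\otimes R\to R$$
equals $J\otimes g\to R\otimes g^\vee\otimes g\to R$. Therefore $J\oslash K_g\to R\oslash c$ is zero. So $I$ kills the submodule of $R\oslash c$ generated by the image of $K_g$.

(c) {\it If $R\oslash c\in\cc T$, then $c=0$.}

A large ideal $I$ kills $R\oslash c$, so $I\oslash c\to R\oslash c$ is zero. Choose $g_0\to I$ such that $p^*g_0\to S$ is surjective. As $g_0\oslash c$ is finitely presented, $g_0\to R$ factors through some $g_0\to g$ for which $g_0\oslash c\to g\oslash c$ is zero. The pairing $g^\vee\otimes g_0\to e$ is an epimorphism. Indeed, after applying $p^*$ we may use the linear form $p^*g\to p^*R\to S$, which is surjective on $p^*g_0$. Thus $(g^\vee\otimes g_0)\oslash c\to c$ is both an epimorphism and zero.

Now let $E\in\cc E$ be the injective envelope of the $\cc T$-torsionfree quotient of $R\oslash b$. It is $\cc T$-torsionfree. The action of $R$ on $E$ makes $c\mapsto[c,E]$ a $\cc V$-functor $\cc B^{\op}\to\Qcoh(Y)$, and
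$$\Hom_R(V,[c,E])=\Hom_{\cc E}(V\oslash c,E).$$
By (a), the left-hand side inverts every map $V\to V'$ which is invertible over $U$. Hence $[c,E]\cong j_*j^*[c,E]$. So the $\cc V$-functor $H(c)=j^*[c,E]$ has underlying group
$$H(c)=\Gamma(Y,[c,E])=\Hom_{\cc E}(R\oslash c,E).$$
It is exact by (b). Let $x$ be the canonical map $R\oslash b\to E$. For $0\ne c\subseteq b$, the kernel of $R\oslash c\to E$ lies in $\cc T$ by (b). By (c) this map is non-zero.
\end{proof}

\begin{thm}\label{compare}
Suppose that the base $\cc V$ has dualizable generators, or that $\cc V=\Qcoh(X)$ for a stack $X$ with quasi-affine diagonal. Then:
\begin{enumerate}
\item $\ev:\hc\to\ac$ is an equivalence for every enriched ringoid $\cc A$;
\item every exact $\cc V$-functor between $\cc V$-Abelian categories is $\cc V$-exact;
\item a Serre subcategory of a small $\cc V$-Abelian category is stable as soon as it is closed under finite tensors;
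\item every left coherent ringoid is left $\cc V$-coherent.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(\cc W,w)$ be $(\cc V,e)$ in the first case and $(\Mod S,S)$ in the second. We use two properties.
\begin{enumerate}
\item[(i)] Exact $\cc V$-functors to $\cc W$ are $\cc V$-exact.
\item[(ii)] For each object $b$ of a small $\cc V$-Abelian category $\cc B$ there are an exact $\cc V$-functor $\Theta:\cc B\to\cc W$ and a map $x:w\to\Theta b$ which stays non-zero in $\Theta c$ for every non-zero quotient $c$ of $b$.
\end{enumerate}
In the second case these are Lemma~\ref{watts} and Proposition~\ref{embed} for $\cc B^{\op}$. In the first case, every $\cc V$-functor preserves tensors and cotensors with dualizable objects, and presentations by such objects give (i). For (ii), embed $b$ in an injective object $E$ of $\Ind(\cc B^{\op})$ and put $\Theta=[-,E]$. For dualizable $g$ the functor $g\oslash-\cong[g^\vee,-]$ is exact, hence so is $\Hom(g,\Theta-)$. As such $g$ generate, $\Theta$ is exact. The embedding serves as $x$.

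(1). Let $0\ne Z\in\hc$ and choose a non-zero map $F\to Z$ with $F\in\cc F$. Its kernel is a directed union of proper coherent subobjects $F_i$. Apply (ii) to $F$ and put $N=\Theta u$. By (i), $\Theta$ is evaluation at $N$. The map $x$ factors through no $F_i(N)$. Since $w$ is finitely presented, it does not factor through their union either. So $Z(N)$ contains the non-zero object $F(N)/\bigcup F_i(N)$. In the first case $N$ is a direct limit of finitely presented right modules, whence $\ev Z\ne0$. In the second case $\ev Z\ne0$ by Lemma~\ref{push}. Now apply Theorem~\ref{recoll}.

(2). Let $\Phi:\cc B'\to\cc B$ be exact. We may assume that both categories are small. For each $\Theta$ as in (ii), both $\Theta$ and $\Theta\Phi$ are $\cc V$-exact by (i). So $\Theta$ inverts the tensor and cotensor comparison maps of $\Phi$. The functors $\Theta$ jointly reflect isomorphisms.

(3). Let $\cc S\subseteq\cc B$ be closed under finite tensors. Then $\vec{\cc S}$ is a Grothendieck category with a $\cc V$-action, so it is $\cc V$-Abelian. Its inclusion into $\Ind\cc B$ is an exact $\cc V$-functor, and preserves finite cotensors by (2). Hence $[g,b]\in\vec{\cc S}\cap\cc B=\cc S$ for $b\in\cc S$.

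(4). Choose a small full subcategory $\cc B\subseteq\cc A\Mod$ containing $\cc A\modd$ and closed under the operations of Theorem~\ref{free}(3). The inclusion $\cc A\modd\to\cc B$ is an exact functor of Abelian categories preserving finite tensors. Its extension by direct limits $\iota:\cc A\Mod\to\Ind\cc B$ is a fully faithful exact $\cc V$-functor. For $N\in\cc A\modd$, (2) gives $\iota[g,N]\cong[g,\iota N]\in\cc B$. This object is finitely presented in $\Ind\cc B$. Since $\iota$ is fully faithful and preserves direct limits, $[g,N]$ is finitely presented.
\end{proof}

In both cases, therefore, $\ac$ is locally coherent and the duality is given by
\begin{equation}\label{agj}
(DC)(N)=[C,-\otimes_{\cc A}N].
\end{equation}
The open sets of $\az$, and of $\Sp\cc A$ for left coherent $\cc A$, correspond to the enriched Serre subcategories in the sense of~\cite{G}. When $\cc V$ has dualizable generators, the injectives of $\ac$ correspond to pure-injective modules~\cite[Corollary~6.4]{G}, and we recover the spaces of that paper.

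\section{The Ziegler spectrum of a stack}\label{sstack}

For a stack $X$ take $\cc V=\Qcoh(X)$ and $\cc A=\{\cc O_X\}$. We write $\widehat{\cc C}_X$, $\cc C_X$, $\cc S_X$, $\Zg_X$ and $\Sp(X)$ for the associated categories and spaces. Thus $\cc C_X=[\fp\Qcoh(X),\Qcoh(X)]$.

\begin{thm}\label{main}
Let $X$ be any quasi-compact quasi-separated algebraic stack.
\begin{enumerate}
\item The category $\widehat{\cc C}_X$ is locally coherent and is a recollement of $\cc S_X$ and $\Qcoh(X)$.
\item The space $\Zg_X$ is quasi-compact and has a basis of quasi-compact open sets. The duality $D$ induces an automorphism of its lattice of open sets.
\item The image of $\Sp(X)\to\Zg_X$ is closed if and only if finitely presented sheaves are closed under kernels and $\cc Hom$. In this case $\cc S_X$ is of finite type and the map is a closed embedding. This holds whenever $X$ has a smooth cover by the spectrum of a coherent ring.
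\item Suppose the diagonal of $X$ is quasi-affine, as it is for schemes and algebraic spaces. Then $\widehat{\cc C}_X\simeq\cc C_X$, the open sets of $\Zg_X$ correspond to the Serre subcategories of $\coh\cc C_X$ closed under finite tensors, and the condition in \textup{(3)} holds if and only if $\Qcoh(X)$ is locally coherent.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Theorems~\ref{recoll}, \ref{closed} and~\ref{compare} with Proposition~\ref{top} and Corollary~\ref{zg}. For the last claim of (3), recall that $p^*$ is $\cc V$-exact and detects finite presentation.
\end{proof}

For a scheme, the condition in (4) says that $X$ is coherent (see~\cite{G1}). We next show that the hypothesis on the diagonal in Theorem~\ref{compare} is optimal.

\begin{thm}\label{sharp}
Let $X$ be a stack with affine stabilisers and $\cc V=\Qcoh(X)$. Consider the conditions:
\begin{enumerate}
\item the diagonal of $X$ is quasi-affine;
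\item $\ev:\hc\to\ac$ is an equivalence for every $\cc A$;
\item for every $\cc A$, the category $\ac$ is locally coherent and~\eqref{agj} defines an equivalence $(\coh\ac)^{\op}\to\coh\cc C_{\cc A}$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)$. If $X$ is noetherian, all three are equivalent.
\end{thm}

\begin{proof}
We have proved $(1)\Rightarrow(2)\Rightarrow(3)$. Assume either (2), or (3) with $X$ noetherian. We deduce (1), keeping the notation~\eqref{factor}. By~\cite[Theorem~B.2]{R1}, every point of $X$ has a residual gerbe, whose inclusion into $X$ is a quasi-affine monomorphism. These gerbes have affine diagonal, since the stabilisers are affine. So every morphism from the spectrum of a field to $X$ is quasi-affine.

{\it Step 1.} Fix $g$. Let $\cc A^{\op}$ have objects $0,1,2$, with $[i,i]=[1,2]=e$, $[0,2]=g$ and all other Hom-objects zero. A $\cc V$-functor $N$ from $\cc A^{\op}$ to a $\cc V$-Abelian category is a diagram $g\oslash N_0\to N_2\leftarrow N_1$. Put
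$$K=\kr\bigl(u(0)\to[g,\coker(u(1)\to u(2))]\bigr)\in\cc F.$$
We claim that there is a map $\bigoplus_{i=1}^ng_i\oslash P_{M_i}\to K$ whose cokernel $F$ satisfies $F(N)=0$ for all $N:\cc A^{\op}\to\Mod S$. Under (2) we may take an epimorphism.

Under (3), the formula $D(g'\oslash C)\cong[g',DC]$ shows that $\coh\ac$ is closed under finite cotensors. Hence $\ev K$ is coherent, and is a quotient of some $\bigoplus_{i=1}^ng_i\oslash[M_i,-]$. By Lemma~\ref{yoneda} this epimorphism comes from a map to $K$, whose cokernel satisfies $\ev F=0$.

Let $\mathfrak m\subset S$ be maximal. The morphism $\spec S/\mathfrak m\to X$ is of finite type, so its image is a locally closed point by Chevalley's theorem. Choose an open substack $X'$ in which this point is closed. Its residual gerbe is closed in $X'$, so $\spec S/\mathfrak m\to X'$ is affine. Then $\spec S/\mathfrak m^k\to X'$ is affine for all $k\geq1$, because a noetherian algebraic space with affine reduction is affine. By Lemma~\ref{push} and~\eqref{commute}, $F(N)=0$ whenever $\mathfrak m^kN=0$.

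The diagrams $N$ in $\Mod S$ are the modules over a module-finite $S$-algebra $\Lambda$. On these modules $F$ commutes with products and direct limits, by Theorem~\ref{free}(3). In particular it takes pure monomorphisms to monomorphisms. For finitely generated $N$, the map $N\to\prod_{\mathfrak m,k}N/\mathfrak m^kN$ is pure: tensor it with a finitely presented $\Lambda$-module and apply Krull's intersection theorem. So $F(N)=0$ for finitely generated $N$, and hence for all $N$. This proves the claim.

{\it Step 2.} For any $N:\cc A^{\op}\to\Mod S$, the counit $p^*p_*N\to N$ induces the map
$$P_M(p^*p_*N)=p^*p_*P_M(N)\to P_M(N),$$
since $p_*$ and $p^*$ are left $\cc V$-exact. This map is surjective because $U$ is affine. By Step~1,
\begin{equation}\label{onto}
p^*K(p_*N)=K(p^*p_*N)\to K(N)\quad\text{is surjective.}
\end{equation}

Let $L_1\to L_2$ be a surjection of $S$-modules and let $C$ be the $R$-module $\coker(p_*L_1\to p_*L_2)$. Given $\beta:g\to p_*L_2$, let $C_\beta\subseteq C$ be the $R$-submodule it generates. Apply~\eqref{onto} to the diagram $N=(p^*g\to L_2\leftarrow L_1)$ with $N_0=S$. Here $K(N)=S$, while $K(p_*N)$ is the annihilator of $C_\beta$ in $R$. So this annihilator generates the unit ideal on $U$, and $j^*C_\beta=0$. As $g$ and $\beta$ are arbitrary, $j^*C=0$. Thus $j^*j_*$ preserves surjections.

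The natural map $L=\Gamma(Y,j_*L)\to j^*j_*L$ is a section of the counit. It is bijective for free $L$, hence surjective for every $L$. Therefore the counit $j^*j_*\to\id$ is invertible.

{\it Step 3.} Let $\kappa$ be the residue field of a point of $U$. The morphism $\spec\kappa\to Y$ is quasi-affine, since its composite with the affine morphism $\pi$ is. So $\spec\kappa$ is open in $\spec_Y(j_*\kappa)$. Hence $U\times_Y\spec\kappa$ is open in $\spec(j^*j_*\kappa)=\spec\kappa$. It follows that the diagonal section of the finite type projection $U\times_YU\to U$ is an isomorphism on every fibre. The projection is thus unramified, and the section is a surjective open immersion. So $j$ is a monomorphism of finite type, and it is quasi-affine by Zariski's main theorem. Consequently $p$ is quasi-affine, $U\times_XU$ is a quasi-affine scheme, and (1) follows by smooth descent.
\end{proof}

\begin{ex}\label{counter}
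Let $k$ be a field of characteristic different from $2$. Let $G$ be the affine line with doubled origin, viewed as an \'etale group scheme over $\spec k[t]$ with fibre $\mathbb Z/2$ at the origin. Quasi-coherent sheaves on $BG$ are $\mathbb Z/2$-graded $k[t]$-modules whose odd part is $t$-power torsion. Put
$$\Lambda=k[t,x,y]/(tx,ty,x^2,xy,y^2),\qquad X=\spec_{BG}\Lambda,$$
with $x$ odd and $y$ even. Then $X$ is a Deligne--Mumford stack of finite type over $k$. We show that $\cc C_X$ is not locally coherent.

The subfunctors $L\mapsto xL$ and $L\mapsto yL$ of $[e,-]$ are finitely generated, being the images of $(x)\oslash[e,-]$ and $(y)\oslash[e,-]$. In a locally coherent category their intersection $K$ would be finitely generated. There would then be a coherent sheaf $M$ such that every $K(L)$ is spanned by elements $\varphi(v)$, with $v\in K(M)$ homogeneous and $\varphi:M\to L$ a $\Lambda$-linear map of either parity.

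Choose $n\geq1$ such that $t^n$ kills the odd part of $M$. Write $v=xa'=yb'$, with $a',b'$ homogeneous of opposite parities. One of $a',b'$ is killed by $t^n$. Let $L$ have an even generator $a$ and an odd generator $b$, with relations
$$xa=yb,\qquad ya=xb=t^{n+1}b=0.$$
As a $k[t]$-module, $L=k[t]a\oplus(k[t]/t^{n+1})b\oplus k\,xa$. Every element of $L$ killed by $t^n$ is killed by $x$ and $y$. So all $\varphi(v)$ vanish, although $0\ne xa\in K(L)$.

Statements (1)--(3) of Theorem~\ref{main}, including the closed embedding, nevertheless hold for this $X$.
\end{ex}

\section{The Ziegler spectrum of a scheme}

In this section $X$ is a quasi-compact quasi-separated scheme, so that $\Zg_X=\Sp\cc C_X$. If $X=\spec S$, then $\cc C_X=(\modd S,\Ab)$ and every Serre subcategory is stable. In that case $\Zg_X$ is the classical Ziegler spectrum, with points $-\otimes_SQ$ for indecomposable pure-injective $Q$.

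\begin{prop}\label{glue}
Every quasi-compact open $j:W\to X$ induces a closed embedding $\Zg_W\subseteq\Zg_X$. For two such open sets, $\Zg_W\cap\Zg_{W'}=\Zg_{W\cap W'}$. If $X=W_1\cup\dots\cup W_n$, then $\Zg_X=\bigcup_i\Zg_{W_i}$.
\end{prop}

\begin{proof}
Finitely presented sheaves on $W$ extend to finitely presented sheaves on $X$, and $\cc Hom$ commutes with restriction. So the formulas
$$(j^*F)(j^*L)=j^*(F(L)),\qquad(j_*F')(L)=j_*(F'(j^*L))$$
define an adjoint pair $j^*:\cc C_X\rightleftarrows\cc C_W:j_*$. Here $j^*$ is exact, while $j_*$ is fully faithful and preserves direct limits. Thus $\cc C_W=\cc C_X/\cc T_W$, where $\cc T_W=\kr j^*$ is of finite type. We have $j^*(g\oslash F)=j^*g\oslash j^*F$. By Theorem~\ref{compare}(3), the stable Serre subcategories of $\coh\cc C_W$ therefore correspond to those of $\coh\cc C_X$ containing $\cc T_W\cap\coh\cc C_X$. As in Theorem~\ref{closed}, $j_*$ is a closed embedding onto the set of $\cc T_W$-torsionfree points.

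If $F\in\cc T_{W\cap W'}$, then the map $F\to j_*j^*F$ has kernel in $\cc T_W$ and target in $\cc T_{W'}$. So $\cc T_{W\cap W'}$ is the join of $\cc T_W$ and $\cc T_{W'}$, which gives the second claim. For the third, $\bigcap_i\cc T_{W_i}=0$. An indecomposable injective is uniform, so one of its $n$ torsion subobjects vanishes.
\end{proof}

Let $\Zg(\Qcoh(X))$ be the categorical Ziegler spectrum. Its points are the indecomposable pure-injectives of the locally finitely presented category $\Qcoh(X)$. A basis is given by the sets $\{Q\mid\Hom(f,Q)\text{ is not onto}\}$, with $f$ a map of finitely presented sheaves. A short exact sequence is {\it geometrically pure\/} if it is pure on every affine open set. Let $\cc D_X\subseteq\Zg(\Qcoh(X))$ be the subspace of points injective relative to these sequences.

We use two results of Prest and Sl\'avik~\cite[Proposition~4.1, Corollary~4.7]{PS}. First, geometric and categorical purity coincide only if $X$ is affine. Second, for a finite affine open cover of $X$, each point of $\cc D_X$ is the direct image of an indecomposable pure-injective module on a member of the cover. Conversely, all such direct images lie in $\cc D_X$ by adjunction.

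\begin{thm}\label{ps}
The rule $E\mapsto E(\cc O_X)$ defines a continuous closed surjection $\rho:\Zg_X\to\cc D_X$ with finite fibres. The following conditions are equivalent:
\begin{enumerate}
\item $\rho$ is a homeomorphism;
\item $\rho$ is injective;
\item $X$ is semiseparated.
\end{enumerate}
\end{thm}

\begin{proof}
For a quasi-compact open immersion $j:W\to X$, the functor $j_*:\Qcoh(W)\to\Qcoh(X)$ is a fully faithful right adjoint. So it preserves and reflects pure-injectivity~\cite[Lemma~2.1]{PS} and indecomposability. Its image is closed under products and direct limits. It is also closed under pure subobjects, because the kernel and cokernel of $\id\to j_*j^*$ preserve direct limits and hence are exact on pure sequences. So the image is definable. Maps of finitely presented sheaves on $W$ extend, up to isomorphism, to such maps on $X$. It follows that $j_*$ is a closed embedding of categorical Ziegler spectra.

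Take a finite affine open cover $U_i$ of $X$. On the closed subset $\Zg_{U_i}\subseteq\Zg_X$, the map $\rho$ is the closed embedding just described. These subsets cover $\Zg_X$ by Proposition~\ref{glue}, and their images cover $\cc D_X$. This proves the first assertion and $(1)\Leftrightarrow(2)$.

$(3)\Rightarrow(2)$. Each inclusion $j:U_i\to X$ is affine, so $j_*(-\otimes Q)\cong-\otimes j_*Q$ by the projection formula. Hence $E\cong-\otimes\rho(E)$ for every point $E$.

$(2)\Rightarrow(3)$. Suppose $U,U'$ are affine open sets and $W=U\cap U'$ is not affine. Then $W$ carries a geometrically pure sequence which is not categorically pure. Indecomposable pure-injectives detect categorical purity, so there is $Q\in\Zg(\Qcoh(W))\setminus\cc D_W$. The direct images of $Q$ on $U$ and on $U'$ are indecomposable pure-injective modules. They give points $E\in\Zg_U$ and $E'\in\Zg_{U'}$, and $\rho$ sends both to the direct image of $Q$ on $X$. If $E=E'$, this point lies in $\Zg_W$ by Proposition~\ref{glue}. Then $Q=\rho(E)|_W\in\cc D_W$, a contradiction.
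\end{proof}

Schemes with the strong resolution property are semiseparated, so the two spaces in~\cite[Remark~10.8]{G} are homeomorphic. The last statement extends~\cite[Corollary~10.9]{G}. In it, $X^*$ denotes the underlying set of a noetherian scheme $X$, with the specialisation closed subsets as open sets.

\begin{cor}
For every coherent scheme $X$, the injective spectrum $\Sp(X)$ is a closed subspace of both $\Zg_X$ and $\cc D_X$. For every noetherian scheme $X$ there are closed embeddings $X^*\hookrightarrow\Zg_X$ and $X^*\hookrightarrow\cc D_X$.
\end{cor}

\begin{proof}
The first embedding is given by Theorem~\ref{main}. Its composite with $\rho$ is continuous and closed, and it is injective because $rr_R\cong\id$. For noetherian $X$, Gabriel~\cite{Gab} matches indecomposable injective sheaves with points of $X$, and Serre subcategories of coherent sheaves with specialisation closed subsets. Thus $\Sp(X)\cong X^*$.
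\end{proof}

Two questions about the smaller category $\ac$ remain open. We do not know whether $(3)\Rightarrow(1)$ in Theorem~\ref{sharp} holds for non-noetherian stacks, and we have no intrinsic description of all bases over which $\hc\simeq\ac$ for every $\cc A$.

\end{document}
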